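\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}

\newcommand{\BE}{\mathsf{E}}
\newcommand{\BP}{\mathsf{P}}
\newcommand{\BQ}{\mathsf{Q}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ta}{\tilde\alpha}
\numberwithin{equation}{section}

\title{Condescension in Heterogeneous Societies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study sequential social learning when agents differ in how they misjudge their peers' information. For arbitrary mixtures of rational agents and agents who take their own view to be everyone's, we characterize asymptotic and efficient learning, and find the exact order of the probability of a mistake under mild condescension. When agents instead know that they disagree, mild condescension still yields asymptotic learning, but no longer guarantees efficiency.
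\end{abstract}

\section{Introduction}

People who learn from each other's choices must judge how well informed the others are. These judgments are often wrong, and they are rarely wrong in the same way: some people dismiss the crowd, some revere it, and some assess it correctly.

\citet{ABMPT} show that a \emph{shared} error of this kind can help. In their model, the distribution of private beliefs has tail exponent $\alpha$, but all agents think that the others' exponent is $\ta$. Their main theorem states that, for $\ta\neq\alpha$, the expected number of mistakes is finite exactly when $0<\ta-\alpha<1$, that is, when agents are mildly condescending. They single out the common perception as a substantial assumption, and leave open what happens without it, when higher order beliefs start to matter. We take up this question for two natural specifications of higher order beliefs.

In the first, each misspecified agent is \emph{egocentric}: she thinks that everyone sees the world as she does. We allow an arbitrary distribution of such types, who may differ in both their own signals and their perceptions, together with any share of fully rational agents. Our main result, Theorem~\ref{thm:main}, gives necessary and sufficient conditions for asymptotic and for efficient learning, with no excluded boundary cases. The theorem of \citet{ABMPT} is its one-type case. With finitely many types, an arbitrarily small share of mildly condescending agents makes learning efficient, provided that no type is overly condescending. An arbitrarily small share of overly condescending agents destroys even asymptotic learning.

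Theorem~\ref{thm:rate} strengthens the conclusion from finiteness to an exact rate. In the homogeneous model it says that agent $n$ errs with probability $\Theta(n^{-(\alpha+1)/\ta})$.

In the second specification agents are \emph{aware} of each other's perceptions, and agree to disagree. One might hope that the same characterization holds. For asymptotic learning it does, if each type is rational or condescending (Theorem~\ref{thm:aware}). Beyond that it is false. Two mildly condescending types with the same exponent, each of which would learn efficiently alone, can make an infinite expected number of mistakes together (Proposition~\ref{prop:inefficient}). And a slightly anti-condescending type can disagree forever with a rational one (Proposition~\ref{prop:disagree}).

In a homogeneous society, a single contrarian action flips the public belief. The main difficulty in our setting is that this fails for rational and for aware types, whose beliefs depend on the entire history. We control rational beliefs with a two-period contraction estimate, and aware beliefs with local supermartingales.

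\paragraph{Related Literature.}
The underlying model is due to \citet{Banerjee} and \citet{BHW}, and its version with unbounded signals to \citet{SS}. Efficient learning was studied by \citet{HMT} and characterized, for rational agents, by \citet{RV}. From these two papers and from \citet{ABMPT} we borrow the decomposition of a history into runs, and the comparison of beliefs along a run with a continuous time flow. The overturning principle is due to \citet{Sorensen}. Counterparts of the two ways in which homogeneous societies fail to learn appear in the work of \citet{Chen} on ambiguity.

The closest work on heterogeneity is \citet{BH}. They develop a general type space framework for misspecified social learning, and determine when disagreement is stable and can be reached. Their model contains autarkic agents, who ignore the history and keep actions informative at extreme beliefs. Ours does not, and this is why the tails matter. They do not study efficiency. The use of powers of a misspecified likelihood ratio as local supermartingales is due to \citet{FII}, who also show that learning in homogeneous societies is fragile to small misspecifications.

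That a minority of self-reliant agents can help the rest is the theme of \citet{BW}, whose analysis is largely numerical, and of \citet{PRSS}, in which some agents ignore the history. Both papers use bounded signals. \citet{BHJ} show that when rational agents with tail-regular signals learn inefficiently, no disclosure policy or finite budget of transfers restores efficiency. By Theorem~\ref{thm:main}, any positive share of mildly condescending agents does.

\section{Model}

\subsection{Social Learning with Types}

The state $\theta\in\{\ell,h\}$ equals $h$ with probability $\pi\in(0,1)$. Agents $n=1,2,\ldots$ move in order. Agent $n$ sees the history $I_n=(a_1,\ldots,a_{n-1})$ and a private signal, and picks the action $a_n\in\{\ell,h\}$ that she considers more likely to equal $\theta$. She also has a privately known type. Types are i.i.d.\ and independent of the state, and signals are independent given the types and the state. We write $\BP$ for the true probability measure, and $\BP_\theta$ and $\BE_\theta$ for probability and expectation given the state.

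We identify a signal with the posterior $q$ on $h$ that it induces from the uniform prior, and describe it by the distribution function $F$ of $q$. The conditional distributions are then $\dd F_h=2q\,\dd F$ and $\dd F_\ell=2(1-q)\,\dd F$. Every agent reads her own signal correctly, but may be wrong about the distribution of the others' signals.

\begin{assumption}\label{ass}
Every true or perceived signal distribution $G$ is continuous, symmetric ($G(q)+G(1-q)=1$), and tail-regular, uniformly across types. That is, there is a constant $C_0$ such that each $G$ has an \emph{exponent} $\beta\in[1/C_0,C_0]$ with
\[
q^\beta/C_0\le G(q)\le C_0\,q^\beta\qquad\text{for all }q\in[0,1].
\]
\end{assumption}

With finitely many types uniformity is automatic, and these are the assumptions of \citet{ABMPT}.

\subsection{Efficiency}

Let $W=\#\{n:a_n\ne\theta\}$. There is \emph{asymptotic learning} if $W<\infty$ almost surely, and \emph{efficient learning} if $\BE[W]<\infty$. If all agents are rational and have exponent $\alpha$, then the former always holds \citep{SS}, and the latter holds if and only if $\alpha<1$ \citep{RV}.

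\subsection{Egocentric and Rational Types}

An \emph{egocentric} type $t$ has a true signal $F^t$ with exponent $\alpha_t$. She believes that all other agents have signals distributed according to $\widetilde F^t$, with exponent $\ta_t$, and that they all share this belief. She therefore reasons exactly like an agent in \citet{ABMPT}. Her \emph{condescension} is
\[
\Delta_t=\ta_t-\alpha_t .
\]
It is positive when she thinks that strong signals are rarer for others than for herself. We call her \emph{anti-condescending} if $\Delta_t<0$, \emph{mildly condescending} if $0<\Delta_t<1$, and \emph{overly condescending} if $\Delta_t\ge1$.

A \emph{rational} agent knows the true model, including the distribution of types and how each type behaves. Rational agents have signal $F^0$ with exponent $\alpha_0$, and make up a share $\lambda_0\in[0,1)$ of the population. The egocentric types are distributed according to an arbitrary measure $\lambda$ of total mass $1-\lambda_0$, with $F^t$ and $\widetilde F^t$ measurable in $t$.

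\subsection{Aware Types}

In an \emph{aware society} there are types $i=1,\ldots,K$ with shares $\lambda_i>0$. All have the same true signal $F$, with exponent $\alpha$. Type $i$ believes that the others' signals are distributed according to $\widetilde F^i$, with exponent $\ta_i$. The shares and the perceptions are commonly known. Type $i$ is rational if $\widetilde F^i=F$. For $K=1$ this is again the model of \citet{ABMPT}.

\section{Results}

We begin with societies of egocentric and rational agents. Let $\tilde\pi^t_k$ be the probability that type $t$ assigns to $h$ after a history consisting of $k-1$ high actions, when the prior is $1/2$. This deterministic sequence depends only on $\widetilde F^t$. Set
\[
\Phi_n=\sum_{k=1}^n\int F^t_\ell(1-\tilde\pi^t_k)\,\dd\lambda(t).
\]
This is the cumulative rate at which egocentric agents defy a wrong herd during its first $n$ periods. We write $x_+=\max\{x,0\}$ and $1/0=\infty$.

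\begin{theorem}\label{thm:main}
Consider a society of egocentric and rational agents, and the condition
\begin{equation}\label{eq:G}
\int\frac{\dd\lambda(t)}{(1-\Delta_t)_+}<\infty .
\end{equation}
\begin{enumerate}[label=(\roman*)]
\item Asymptotic learning holds if and only if \eqref{eq:G} holds and
\[
\int\frac{\dd\lambda(t)}{(-\Delta_t)_+}=\infty\qquad\text{or}\qquad\lambda_0>0 .
\]
\item Efficient learning holds if and only if \eqref{eq:G} holds and
\[
\sum_{n}\ee^{-\Phi_n}<\infty\qquad\text{or}\qquad\big(\lambda_0>0\text{ and }\alpha_0<1\big).
\]
\end{enumerate}
\end{theorem}

The series in (ii) is usually easy to evaluate.

\begin{proposition}\label{prop:series}
If $\lambda(\Delta_t>0)>0$ then $\sum_n\ee^{-\Phi_n}<\infty$. Suppose instead that $\lambda(\Delta_t>0)=0$, and that $\rho_t=\lim_{q\to0}F^t(q)/\widetilde F^t(q)$ exists for almost every $t$ with $\Delta_t=0$. Let
\[
\kappa=\int_{\{\Delta_t=0\}}\frac{\rho_t}{\alpha_t}\,\dd\lambda(t).
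\]
Then the series converges if $\kappa>1$ and diverges if $\kappa<1$. In particular, it diverges if $\lambda(\Delta_t\ge0)=0$.
\end{proposition}

Suppose that there are finitely many egocentric types, each with positive share, and let $\Delta^*=\max_t\Delta_t$.
\begin{itemize}
\item If $\Delta^*\ge1$, there is no asymptotic learning.
\item If $0<\Delta^*<1$, learning is efficient, whatever the shares and the other types.
\item If $\Delta^*=0$, there is asymptotic learning, and efficiency can depend on the shares and the tail constants.
\item If $\Delta^*<0$, there is asymptotic learning if and only if $\lambda_0>0$. It is then efficient if and only if $\alpha_0<1$.
\end{itemize}
For a single type and $\lambda_0=0$ this recovers the theorem of \citet{ABMPT}. It also shows that both outcomes occur when $\ta=\alpha$, as they conjectured.

With a continuum of types, the mixture can behave differently from every one of its members. Take $\lambda_0=0$ and $\alpha_t=1$ for all $t$. If $\Delta_t$ is uniform on $(0,1)$, each type alone would learn efficiently, but together they do not even learn asymptotically. If $\Delta_t$ is uniform on $(-1/2,0)$, each type alone would form wrong herds with positive probability, but together they learn asymptotically, though not efficiently.

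Our second theorem gives the speed of learning under mild condescension.

\begin{theorem}\label{thm:rate}
Suppose that \eqref{eq:G} holds and $\lambda(\Delta_t>0)>0$. Then, for any $\lambda_0\in[0,1)$,
\[
\BP(a_n\neq\theta)=\Theta\left(\int n^{-(\alpha_t+1)/\ta_t}\,\dd\lambda(t)\right).
\]
Moreover, for some $\ve>0$, the probability that agent $n$ is rational and errs is $O(\exp(-n^{\ve}))$.
\end{theorem}

Thus, within the mild range, less condescension means faster convergence. Late mistakes are made almost entirely by egocentric agents, while rational agents enjoy the information that these mistakes release.

We now turn to aware societies.

\begin{theorem}\label{thm:aware}
Consider an aware society in which each type $i$ is rational or has $\ta_i>\alpha$. Then asymptotic learning holds if and only if $\max_i\ta_i<\alpha+1$.
\end{theorem}

The next two propositions show that ``asymptotic'' cannot be replaced by ``efficient'' in this theorem, and that its hypothesis cannot be dropped.

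\begin{proposition}\label{prop:inefficient}
Consider an aware society with two types and $\ta_1=\ta_2\in(\alpha,\alpha+1)$. Suppose that $\widetilde F^2(q)/\widetilde F^1(q)\to\rho\in(0,1)$ as $q\to0$, and that $4\alpha\rho(1-\rho)\ge1$. Then asymptotic learning holds, but $\BE[W]=\infty$.
\end{proposition}

For any $\alpha\ge1$ we can take $\rho=1/2$, and let $\widetilde F^2$ be the average of $\widetilde F^1$ and the uniform distribution on $[1/4,3/4]$. If instead $\widetilde F^2=\widetilde F^1$, then the society is homogeneous and learns efficiently. So for aware societies no criterion for efficiency can be stated in terms of the exponents alone.

\begin{proposition}\label{prop:disagree}
Consider an aware society with two types. Suppose that $\ta_1<\alpha$, that type $2$ is rational or has $\ta_2>\alpha$, and that $\ta_2-\ta_1<1/2$. Then, with positive probability, from some time on the history leads type $1$ to favor the wrong state and type $2$ to favor the correct one. Asymptotic learning fails.
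\end{proposition}

If the misspecified agents in this proposition were egocentric, Theorem~\ref{thm:main} would give asymptotic learning.

\section{Dynamics}\label{sec:dynamics}

This section derives the equations of motion and explains the results informally. The proofs are in the appendix.

\subsection{Belief Updating}

Each type summarizes the history by a public log-likelihood ratio of $h$ against $\ell$, which starts at $\log\frac{\pi}{1-\pi}$. An agent whose public log-likelihood ratio is $r$ chooses $\ell$ when $q<1/(1+\ee^r)$. If her signal is $F$, this has probability
\[
f_\theta(r)=F_\theta\left(\frac1{1+\ee^r}\right)
\]
in state $\theta$. We define $f^t_\theta$, $\tilde f^t_\theta$ and so on in the same way.

Suppose that an observer assigns probabilities $\psi_h<\psi_\ell$ to the action $\ell$ in the two states. Her log-likelihood ratio then
\begin{equation}\label{eq:update}
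\text{rises by }\log\frac{1-\psi_h}{1-\psi_\ell}\text{ after }h,\qquad
\text{falls by }\log\frac{\psi_\ell}{\psi_h}\text{ after }\ell .
\end{equation}
Both amounts are at least $\psi_\ell-\psi_h$. The types differ in the probabilities that they use. Writing $r^t_n$, $r_n$ and $r^i_n$ for their log-likelihood ratios given $I_n$, these probabilities are
\begin{align*}
&\tilde f^t_\theta(r^t_n)&&\text{for an egocentric type }t,\\
&\lambda_0f^0_\theta(r_n)+\textstyle\int f^t_\theta(r^t_n)\,\dd\lambda(t)&&\text{for a rational agent among egocentric ones},\\
&\textstyle\sum_j\lambda_j\tilde f^i_\theta(r^j_n)&&\text{for an aware type }i.
\end{align*}

\subsection{Runs}

A \emph{run} is a maximal block of identical actions. It is \emph{good} if these actions are correct and \emph{bad} otherwise. A \emph{switch} is a period $n$ with $a_n\ne a_{n-1}$.

Every switch resets every egocentric belief to a bounded range. After $k$ periods of a run, type $t$ assigns probability of order $k^{-1/\ta_t}$ to the state that the run opposes. Egocentric agents therefore end good and bad runs at rates of order
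\begin{equation}\label{eq:gb}
g(k)=\int k^{-(\alpha_t+1)/\ta_t}\,\dd\lambda(t)\qquad\text{and}\qquad b(k)=\int k^{-\alpha_t/\ta_t}\,\dd\lambda(t),
\end{equation}
respectively. Condition \eqref{eq:G} says that $g$ is summable, so that a good run can last forever. The integral condition in Theorem~\ref{thm:main}(i) says that $b$ is not summable, so that a bad run cannot. In Theorem~\ref{thm:rate}, the typical late mistake comes from an agent who breaks a good run of length about $n$, which gives the rate $g(n)$.

\subsection{Rational Agents}

A switch need not flip the rational belief, since rational agents can attribute it to an egocentric type. They might therefore oppose the others for a long time. However, the period after a switch is always informative, because all egocentric agents then rely substantially on their own signals. Frequent switches thus teach the rational agents the state. Lemma~\ref{lem:twostep} turns this into a bound on the expected number of good runs that they break.

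\subsection{Awareness and Disagreement}

Aware types have no reset. When two of them confidently favor opposite states, both actions are common, neither is a surprise, and beliefs move in tiny steps. A disagreement in which the less confident type has log-likelihood ratio $x$ can persist for about $\ee^{2\ta x}$ periods. In the setting of Proposition~\ref{prop:inefficient}, the probability of reaching such a disagreement decays too slowly in $x$ to offset this duration. In Proposition~\ref{prop:disagree}, the anti-condescending type expects her own kind to defect more often than they do, and reads their steadiness as support for her view.

\section{Conclusion}

The benefit of mild condescension does not require a common perception. With finitely many egocentric types, a small mildly condescending minority suffices for efficiency, as long as nobody is overly condescending. The benefit does depend on what agents think about each other's perceptions.

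Our characterization is complete for egocentric and rational agents under Assumption~\ref{ass}. It is not complete for aware societies. There we have ruled out a criterion for efficiency in terms of exponents, but have not found the finer criterion that replaces it. We have also treated only some of the aware societies that contain anti-condescending types.

\begin{thebibliography}{99}
\bibitem[Arieli et al.(2025)]{ABMPT} Arieli, I., Y. Babichenko, S. M\"uller, F. Pourbabaee, and O. Tamuz (2025). The hazards and benefits of condescension in social learning. \emph{Theoretical Economics} 20, 27--56. arXiv:2301.11237.
\bibitem[Banerjee(1992)]{Banerjee} Banerjee, A. V. (1992). A simple model of herd behavior. \emph{Quarterly Journal of Economics} 107, 797--817.
\bibitem[Bernardo and Welch(2001)]{BW} Bernardo, A. E., and I. Welch (2001). On the evolution of overconfidence and entrepreneurs. \emph{Journal of Economics \& Management Strategy} 10, 301--330.
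\bibitem[Bikhchandani et al.(1992)]{BHW} Bikhchandani, S., D. Hirshleifer, and I. Welch (1992). A theory of fads, fashion, custom, and cultural change as informational cascades. \emph{Journal of Political Economy} 100, 992--1026.
\bibitem[Bohren and Hauser(2021)]{BH} Bohren, J. A., and D. N. Hauser (2021). Learning with heterogeneous misspecified models: Characterization and robustness. \emph{Econometrica} 89, 3025--3077.
\bibitem[Brandl et al.(2026)]{BHJ} Brandl, F., W. Huang, and A. Jain (2026). On the inefficiency of social learning. arXiv:2602.08812.
\bibitem[Chen(2026)]{Chen} Chen, J. Y. (2026). Sequential learning under informational ambiguity. \emph{American Economic Review}.
\bibitem[Frick et al.(2023)]{FII} Frick, M., R. Iijima, and Y. Ishii (2023). Belief convergence under misspecified learning: A martingale approach. \emph{Review of Economic Studies} 90, 781--814.
\bibitem[Hann-Caruthers et al.(2018)]{HMT} Hann-Caruthers, W., V. V. Martynov, and O. Tamuz (2018). The speed of sequential asymptotic learning. \emph{Journal of Economic Theory} 173, 383--409.
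\bibitem[Peres et al.(2020)]{PRSS} Peres, Y., M. Z. R\'acz, A. Sly, and I. Stuhl (2020). How fragile are information cascades? \emph{Annals of Applied Probability} 30, 2796--2814.
\bibitem[Rosenberg and Vieille(2019)]{RV} Rosenberg, D., and N. Vieille (2019). On the efficiency of social learning. \emph{Econometrica} 87, 2141--2168.
\bibitem[Smith and S{\o}rensen(2000)]{SS} Smith, L., and P. S{\o}rensen (2000). Pathological outcomes of observational learning. \emph{Econometrica} 68, 371--398.
\bibitem[S{\o}rensen(1996)]{Sorensen} S{\o}rensen, P. (1996). \emph{Rational Social Learning}. PhD thesis, MIT.
\end{thebibliography}

\appendix

\section{Preliminaries}

The letters $c$ and $C$ denote positive constants that may change from line to line. They may depend on the primitives and on parameters fixed earlier, but not on the time, the history or the type. We write $A\asymp B$ for $cB\le A\le CB$.

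Renaming the states only replaces $\pi$ by $1-\pi$, and none of our conditions involves $\pi$. It therefore suffices to work in state $h$, with an arbitrary prior.

The following estimates are standard; compare Appendix~A of \citet{ABMPT}.

\begin{lemma}\label{lem:signal}
Let $F$ have exponent $\alpha$. The functions $f_h$ and $f_\ell$ are non-increasing, take values in $(0,1)$, and satisfy:
\begin{enumerate}[label=(\alph*)]
\item $f_\ell(r)=1-f_h(-r)$ and $f_h(r)\le\min\{1,\ee^{-r}\}f_\ell(r)$ for all $r$. In particular $f_h(0)\le1/2$.
\item $f_\ell(r)\asymp\ee^{-\alpha r}$ and $f_h(r)\asymp\ee^{-(\alpha+1)r}$ for $r\ge0$.
\item $f_\ell-f_h$ is even, and $f_\ell(r)-f_h(r)\asymp\ee^{-\alpha|r|}$.
\end{enumerate}
As $r\to\infty$, both $f_\ell(r)$ and $f_\ell(r)-f_h(r)$ are asymptotic to $2F(1/(1+\ee^r))$.
\end{lemma}

\begin{proof}
Let $u=1/(1+\ee^r)$. The identity in (a) is symmetry, and it makes $f_\ell-f_h$ even. On $[0,u]$ we have $\dd F_h/\dd F_\ell=q/(1-q)\le\ee^{-r}$, so $f_h(r)\le\ee^{-r}f_\ell(r)$.

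Choose $\ve>0$, depending only on $C_0$, such that $F(\ve u)\le F(u)/2$ for all $u$. Then
\[
2(1-u)F(u)\le F_\ell(u)\le2F(u),\qquad \ve uF(u)\le F_h(u)\le2uF(u).
\]
This gives (b) and the last claim. For $r\ge0$, the difference $f_\ell(r)-f_h(r)=\int_0^u2(1-2q)\,\dd F$ is non-increasing in $r$. It thus lies between $(1-\ee^{-1})f_\ell(r+1)$ and $f_\ell(r)$. This gives (c), and hence also $f_h\le f_\ell$.
\end{proof}

In particular, every finite history has positive probability in each state. We will also use the conditional Borel--Cantelli lemma: almost surely, a sequence of adapted events occurs infinitely often if and only if the sum of their conditional probabilities diverges.

\section{Beliefs along a Run}

For $n\ge2$, let $k_n$ be the length of the run with which $I_n$ ends. Let
\[
U_t(r)=\log\frac{1-\tilde f^t_h(r)}{1-\tilde f^t_\ell(r)}
\]
be the amount by which an egocentric type $t$ raises her log-likelihood ratio after a high action.

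\begin{lemma}\label{lem:run}
For $n\ge2$ and every egocentric $t$, we have $r^t_n\ge0$ if $a_{n-1}=h$ and $r^t_n\le0$ if $a_{n-1}=\ell$. Moreover, $\exp(\ta_t|r^t_n|)\asymp k_n$.
\end{lemma}

\begin{proof}
By symmetry, consider high actions. If $r\le0$, Lemma~\ref{lem:signal} gives
\[
U_t(r)=\log\frac{\tilde f^t_\ell(|r|)}{\tilde f^t_h(|r|)}\in\big[\,|r|,\,|r|+C\,\big],
\]
so $r+U_t(r)\in[0,C]$. If $r\ge0$, then $1-\tilde f^t_\ell(r)\ge\tilde f^t_h(0)\ge c$, and so $U_t(r)\asymp\ee^{-\ta_tr}$. Hence the log-likelihood ratio lies in $[0,C]$ after the first action of any high run. Each further high action raises $\ee^{\ta_tr}$ by $\ee^{\ta_tr}(\ee^{\ta_tU_t(r)}-1)\asymp1$.
\end{proof}

Call the probability, given $I_n$ and the state, that agent $n$ is egocentric and switches the \emph{egocentric hazard}. By Lemmas~\ref{lem:signal} and~\ref{lem:run}, it equals
\begin{equation}\label{eq:hazard}
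\begin{aligned}
&\int f^t_h(|r^t_n|)\,\dd\lambda\asymp g(k_n)&&\text{in a good run},\\
&\int f^t_\ell(|r^t_n|)\,\dd\lambda\asymp b(k_n)&&\text{in a bad run},
\end{aligned}
\end{equation}
with $g$ and $b$ as in \eqref{eq:gb}. In a good run it is at most $1/2$. Given the history up to the first action of a run, the hazards along that run are deterministic. The same computation shows that $\Phi_n\asymp\sum_{k\le n}b(k)$.

In the boundary cases the constants in \eqref{eq:hazard} matter, and we need a sharper comparison.

\begin{lemma}\label{lem:compare}
Whatever the history before a bad run, the sum of its first $n$ egocentric hazards differs from $\Phi_n$ by at most $C$.
\end{lemma}

\begin{proof}
Fix a type and drop it from the notation. Along the run, the values of $|r^t|$ form a sequence $x_{k+1}=x_k+U(x_k)$ with $x_1\in[0,C]$. The sequence that defines $\Phi_n$ is the one with $x_1=0$. It thus suffices to show that $\sum_{k\le n}f_\ell(x_k)$ is within $C$ of a quantity that does not depend on $x_1$.

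The function $U$ is non-increasing, because $\ee^{U(r)}$ is the mean of $q/(1-q)$ under $\widetilde F_\ell$, conditioned on $q>1/(1+\ee^r)$. Let $T(x)=\int_0^x\dd z/U(z)$ and $s_k=T(x_k)$. Then
\[
1\le s_{k+1}-s_k\le R_k:=U(x_k)/U(x_{k+1}).
\]
Since $U(x_k)\asymp1/k$, the ratios $R_k$ are bounded, so $R_k-1\le C\log R_k$. Summing, the logarithms telescope, and we obtain
\[
k-1\le s_k\le k-1+C\log(k+1).
\]

Let $H=f_\ell\circ T^{-1}$. It is non-increasing, and $T(x)\le C\ee^{\ta x}$ implies $H(s)\le C(1+s)^{-\alpha/\ta}$. The nonnegative difference $H(k-1)-H(s_k)$ is at most the sum of $H(j)-H(j+1)$ over the integers $j$ with $k-1\le j<k-1+C\log(k+1)$. Each $j$ appears for at most $C\log(j+2)$ values of $k$. Summation by parts gives
\[
\sum_{k\ge1}\big(H(k-1)-H(s_k)\big)\le C\sum_{j\ge0}\big(H(j)-H(j+1)\big)\log(j+2)\le C\sum_{j\ge0}\frac{H(j)}{j+1}\le C.
\]
As $H(s_k)=f_\ell(x_k)$, this proves the claim. All constants are uniform in the type, so we may integrate over $\lambda$.
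\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

For $p>1$ the sum $\sum_kk^{-p}$ lies between $1/(p-1)$ and $1+1/(p-1)$, and for $p\le1$ it diverges. By Tonelli's theorem,
\begin{equation}\label{eq:sums}
\sum_kg(k)<\infty\iff\eqref{eq:G},\qquad\quad
\sum_kb(k)=\infty\iff\int\frac{\dd\lambda}{(-\Delta_t)_+}=\infty .
\end{equation}
Recall that $r_n$ is the true public log-likelihood ratio. For $n\ge2$, let $\sigma_{\theta,n}=\BP_\theta(a_n\ne a_{n-1}\mid I_n)$.

\subsection{The Number of Runs}

\begin{lemma}\label{lem:twostep}
For each $\gamma\in(0,1)$ there is $c>0$ such that, for $n\ge2$,
\[
\BE_h\big[\ee^{-\gamma r_{n+2}}\mid I_n\big]\le\ee^{-\gamma r_n}\big(1-c(\sigma_{h,n}+\sigma_{\ell,n})\big).
\]
Consequently, $\BE_h\sum_{n\ge2}\ee^{-\gamma r_n}(\sigma_{h,n}+\sigma_{\ell,n})<\infty$.
\end{lemma}

\begin{proof}
Let $P_\theta(a)=\BP_\theta(a_n=a\mid I_n)$. By Bayes' rule and the weighted AM--GM inequality,
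\begin{equation}\label{eq:amgm}
\BE_h\big[\ee^{-\gamma(r_{n+1}-r_n)};\,a_n=a\mid I_n\big]=P_h(a)^{1-\gamma}P_\ell(a)^\gamma\le(1-\gamma)P_h(a)+\gamma P_\ell(a).
\end{equation}
Summing over $a$, the one-period factor $\BE_h[\ee^{-\gamma(r_{n+1}-r_n)}\mid I_n]$ is at most $1$. It is a continuous function of $(P_h(\ell),P_\ell(\ell))\in[0,1]^2$, and equals $1$ only on the diagonal.

If $n$ is a switch, then $|r^t_{n+1}|\le C$ for all egocentric $t$. By Lemma~\ref{lem:signal}(c), the probabilities of $a_{n+1}=\ell$ in the two states then differ by at least $c$. By compactness, the one-period factor at time $n+1$ is at most $1-c_1$, for some constant $c_1>0$. Combining this with \eqref{eq:amgm}, the two-period factor is at most $1-c_1((1-\gamma)\sigma_{h,n}+\gamma\sigma_{\ell,n})$.

For the last claim, take expectations and telescope over even and odd $n$ separately.
\end{proof}

\begin{lemma}\label{lem:count}
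Assume \eqref{eq:G}. There is $\delta>0$ such that, given any history up to the first action of a good run, the probability that an egocentric agent ends this run is at most $1-\delta$. The expected number of switches is finite.
\end{lemma}

\begin{proof}
Let $g_k\le\min\{1/2,Cg(k)\}$ be the egocentric hazards along the run. The probability in question is at most
\[
\sum_kg_k\prod_{j<k}(1-g_j)=1-\prod_k(1-g_k)\le1-\delta .
\]

In state $h$, a rational agent ends a good run at time $n$ with conditional probability $\lambda_0f^0_h(r_n)$ if $a_{n-1}=h$, and zero otherwise. In the first case Lemma~\ref{lem:signal}(a) gives
\[
\lambda_0f^0_h(r_n)\le\ee^{-r_n/2}\lambda_0f^0_\ell(r_n)\le\ee^{-r_n/2}\sigma_{\ell,n}.
\]
By Lemma~\ref{lem:twostep}, the expected number of good runs ended by rational agents is finite.

Let $N_n$ be the number of good runs that end by time $n$. At most $N_n+1$ good runs begin by time $n$. Hence $\BE_hN_n\le(1-\delta)(\BE_hN_n+1)+C$, and $\BE_hN_n$ is bounded in $n$. Good and bad runs alternate, so the claim follows.
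\end{proof}

\subsection{Asymptotic Learning}

If \eqref{eq:G} fails then, by \eqref{eq:hazard} and \eqref{eq:sums}, every good run ends almost surely. If $\lambda_0=0$ and $\sum_kb(k)<\infty$, then the probability that all agents choose $\ell$ is a product of positive terms $1-O(b(k))$, and is positive. In both cases asymptotic learning fails.

Conversely, assume \eqref{eq:G}. By Lemma~\ref{lem:count} there are almost surely finitely many runs, and it remains to show that the last one is not bad. If $\sum_kb(k)=\infty$, every bad run ends almost surely. If $\lambda_0>0$, note that $\ee^{-r_n}$ is a positive $\BP_h$-martingale, so $r_*=\inf_nr_n$ is almost surely finite. Every agent then chooses $h$ with conditional probability at least $\lambda_0(1-f^0_h(r_*))>0$, and so $h$ is chosen infinitely often. This proves part (i).

\subsection{Efficient Learning}

\emph{Sufficiency.} Assume \eqref{eq:G}. By Lemma~\ref{lem:compare}, a bad run lasts more than $n$ periods with probability at most $C\ee^{-\Phi_n}$, given any history up to its first action. If $\sum_n\ee^{-\Phi_n}<\infty$, its conditional expected length is therefore at most $C$. Summing over the times at which a bad run can begin, $\BE_h[W]$ is at most $C$ times the expected number of bad runs. This is finite by Lemma~\ref{lem:count}.

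Suppose instead that $\lambda_0>0$ and $\alpha_0<1$. When $a_{n-1}=\ell$ we have $\sigma_{h,n}\ge\lambda_0f^0_\ell(-r_n)\ge c\min\{1,\ee^{\alpha_0r_n}\}$. Thus
\[
\mathbf 1_{\{a_{n-1}=\ell\}}\le C\sigma_{h,n}+C\ee^{-\alpha_0r_n}\sigma_{h,n}.
\]
Sum over $n$ and take expectations. The first term contributes $C$ times the expected number of switches, which is finite. The second contributes a finite amount by Lemma~\ref{lem:twostep}, with $\gamma=\alpha_0$.

\medskip
\noindent\emph{Necessity.} Suppose that learning is efficient. Then \eqref{eq:G} holds by part (i). Assuming that $\lambda_0=0$ or $\alpha_0\ge1$, we must show that $\sum_n\ee^{-\Phi_n}<\infty$.

If $\lambda(\Delta_t>0)>0$, then
\begin{equation}\label{eq:bpoly}
b(k)\ge ck^{-s}\quad\text{for some }s\in(0,1).
\end{equation}
Hence $\Phi_n\ge cn^{1-s}$ and we are done. So assume that $\lambda(\Delta_t>0)=0$, which gives $b(k)\le1/k$.

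Consider the path on which all actions are low, and let $B_n=\BP_h(a_1=\cdots=a_n=\ell)$. Then $\sum_nB_n\le\BE_h[W]<\infty$. Write
\[
B_{n+1}=B_1\prod_{k\le n}(1-\beta_k-\beta'_k),
\]
where $\beta_k=O(1/k)$ is the egocentric hazard and $\beta'_k=\lambda_0f^0_\ell(-r_{k+1})$.

We claim that $\sum_k\beta'_k<\infty$. This is trivial if $\lambda_0=0$, so let $\lambda_0>0$ and $\alpha_0\ge1$. Along our path, \eqref{eq:update} and Lemma~\ref{lem:signal}(c) give $r_n-r_{n+1}\ge c\ee^{-\alpha_0|r_n|}$. Hence $r_n\to-\infty$, and $\ee^{\alpha_0|r_n|}$ eventually grows by at least $c$ per period. In state $\ell$, rational agents therefore leave the path with probabilities $\lambda_0f^0_h(-r_n)=O(n^{-1-1/\alpha_0})$, and egocentric agents with probabilities $O(g(n))$. Both sequences are summable, so the entire path has positive probability in state $\ell$. By Bayes' rule,
\[
\ee^{r_{n+1}}=\frac{\ee^{r_1}B_n}{\BP_\ell(a_1=\cdots=a_n=\ell)}\le CB_n .
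\]
Since $\alpha_0\ge1$, we get $\beta'_n\le C\ee^{r_{n+1}}\le CB_n$, which proves the claim.

All factors in the product are positive, and $\sum_k(\beta_k+\beta'_k)^2<\infty$. Therefore
\[
B_{n+1}\ge c\exp\Big(-\sum_{k\le n}\beta_k\Big)\ge c\,\ee^{-\Phi_n},
\]
by Lemma~\ref{lem:compare}. Hence $\sum_n\ee^{-\Phi_n}<\infty$, which completes the proof of Theorem~\ref{thm:main}. \qed

\begin{proof}[Proof of Proposition~\ref{prop:series}]
The first claim follows from \eqref{eq:bpoly}. For the second, let $x^t_1=0$ and $x^t_{k+1}=x^t_k+U_t(x^t_k)$. Put $S^t_n=\sum_{k\le n}f^t_\ell(x^t_k)$, so that $\Phi_n=\int S^t_n\,\dd\lambda$.

If $\Delta_t<0$, then $S^t_n$ is bounded in $n$. If $\Delta_t=0$, then $f^t_\ell(x)/U_t(x)\to\rho_t$ as $x\to\infty$, by Lemma~\ref{lem:signal}, while
\[
\sum_{k\le n}U_t(x^t_k)=x^t_{n+1}=\alpha_t^{-1}\log n+O(1).
\]
Hence $S^t_n/\log n\to\rho_t/\alpha_t$. In both cases $S^t_n\le C\log(n+1)$, so dominated convergence gives $\Phi_n/\log n\to\kappa$.
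\end{proof}

\section{Proof of Theorem~\ref{thm:rate}}

\emph{Lower bound.} If $a_{n-1}=h$, agent $n$ errs with conditional probability at least $cg(k_n)\ge cg(n)$. If $a_{n-1}=\ell$, all egocentric log-likelihood ratios are nonpositive, and she errs with conditional probability at least $c$. So $\BP_h(a_n=\ell)\ge cg(n)$.

\medskip
\noindent\emph{Three estimates.} Extend $g$ to positive real arguments by \eqref{eq:gb}, and let $p=\sup_t(\alpha_t+1)/\ta_t$. Then $g$ is non-increasing and summable, and $g(xk)\le x^{-p}g(k)$ for $x\in(0,1]$. It follows that $g(k)\ge ck^{-p}$ for $k\ge1$, and that
\begin{equation}\label{eq:conv}
\sum_{j=1}^{n-1}g(j)g(n-j)\le2g(n/2)\sum_jg(j)\le Cg(n).
\end{equation}

By \eqref{eq:bpoly}, a bad run lasts at least $j$ periods with conditional probability at most $C\exp(-cj^{1-s})\le Cg(j)$.

Also by \eqref{eq:bpoly}, we have $\sigma_{h,n}+\sigma_{\ell,n}\ge cb(k_n)\ge cn^{-s}$ after every history. Iterating Lemma~\ref{lem:twostep} gives
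\begin{equation}\label{eq:rational}
\BP_h(\text{agent $n$ is rational and errs})\le\BE_h\big[\ee^{-r_n/2}\big]\le C\exp(-cn^{1-s})\le Cg(n).
\end{equation}
This proves the second claim of the theorem.

\medskip
\noindent\emph{A renewal inequality.} Let $\omega=(a_1,\ldots,a_m)$ be a history in which $a_m$ is the first action of a bad run. Let $A_j(\omega)$ be the probability, given $\omega$ and $\theta=h$, that $a_{m+j}=\ell$ and that no bad run is started by a rational agent in periods $m+1,\ldots,m+j$. Let $A_j$ be the supremum of $A_j(\omega)$ over all such histories, of any length. Note that $A_0=1$.

Let $m+\zeta$ be the time at which the next bad run begins, with $\zeta=\infty$ if there is none or if a rational agent starts it. By Lemma~\ref{lem:count}, $\BP_h(\zeta<\infty\mid\omega)\le1-\delta$. Conditioning on the length $l$ of the current bad run, and using \eqref{eq:hazard} and \eqref{eq:conv},
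\[
\BP_h(\zeta=i\mid\omega)\le C\sum_{l=1}^{i-1}g(l)g(i-l)\le Cg(i).
\]
On the event that defines $A_j(\omega)$, either the current bad run is still going at time $m+j$, or $\zeta\le j$. Hence, for $j\ge1$,
\[
A_j(\omega)\le Cg(j)+\sum_{i=1}^j\BP_h(\zeta=i\mid\omega)A_{j-i}.
\]

Choose $\ve\in(0,1)$ such that $\eta:=(1-\delta)(1-\ve)^{-p}<1$, and let $\Sigma_j=A_0+\cdots+A_{j-1}\ge1$. Splitting the sum at $i=\ve j$, we obtain a constant $C_1$ such that
\[
A_j\le(1-\delta)\max_{(1-\ve)j\le l<j}A_l+C_1g(j)\Sigma_j ,
\]
where an empty maximum is zero.

Let $M=C_1/(1-\eta)$. We show by induction that $A_j\le Mg(j)\Sigma_j$ for all $j\ge1$. If this holds below $j$, then the maximum is at most $M(1-\ve)^{-p}g(j)\Sigma_j$, and so $A_j\le(\eta M+C_1)g(j)\Sigma_j=Mg(j)\Sigma_j$.

It follows that $\Sigma_{j+1}\le(1+Mg(j))\Sigma_j$. Since $g$ is summable, $\Sigma_j$ is bounded. Thus $A_j\le Cg(j+1)$ for all $j\ge0$.

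\medskip
\noindent\emph{Upper bound.} Call a period $m$ \emph{marked} if a bad run begins at $m$, and this run is either the first bad run or is started by a rational agent. By \eqref{eq:hazard} and \eqref{eq:rational}, period $m$ is marked with probability at most $Cg(m)$. If $a_n=\ell$, there is a last marked period $m\le n$. Given the state and the actions so far, the future is independent of past types. Hence
\[
\BP_h(a_n=\ell)\le\sum_{m=1}^nCg(m)A_{n-m}\le C\sum_{m=1}^ng(m)g(n+1-m)\le Cg(n).\tag*{\qed}
\]

\section{Proof of Theorem~\ref{thm:aware}}

In an aware society, the \emph{profile} $(r^1_n,\ldots,r^K_n)$ is a time-homogeneous Markov chain under $\BP_h$. We drop the time index, and write
\[
\psi_\theta=\sum_j\lambda_jf_\theta(r^j),\qquad\psi^i_\theta=\sum_j\lambda_j\tilde f^i_\theta(r^j),\qquad d_i=\psi^i_\ell-\psi^i_h,\qquad\mu=\min_j|r^j|.
\]
Let $X^i$ be the next increment of $r^i$. Expectations of increments are conditional on the current profile. A profile is \emph{mixed} if $r^j\le0\le r^k$ for some $j,k$. Lemma~\ref{lem:signal} and \eqref{eq:update} give the following facts.
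\begin{enumerate}[label=(F\arabic*)]
\item We have $d_i\asymp\ee^{-\ta_i\mu}$. A high action raises each $r^i$, and a low action lowers it, by at least $d_i$.
\item An infinite string of high actions sends every $r^i$ to $+\infty$. Otherwise some $r^i$ would converge and $\mu$ would stay bounded, contradicting (F1).
\item If all coordinates are positive, a low action lowers each $r^i$ by an amount in $[\mu,\mu+C]$. A high action raises $r^i$ by $(1+o(1))d_i$, as $\mu\to\infty$.
\item At mixed profiles all $\psi_\theta$ and $\psi^i_\theta$ are bounded away from $0$ and $1$, and so $|X^i|\asymp d_i$.
\end{enumerate}
Facts (F2) and (F3) also hold with signs and actions reversed.

\subsection{Drift at Extreme Profiles}

\begin{lemma}\label{lem:taylor}
Fix $w\in(0,1)$ and $\gamma\in\mathbb R$. Let $p_0<p_1$ and $p$ all tend to $w$, and put $d=p_1-p_0$ and $z=(p-p_0)/d$. Let $X$ equal $\log\frac{p_0}{p_1}$ with probability $p$, and $\log\frac{1-p_0}{1-p_1}$ otherwise. Then $X=O(d)$ and
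\begin{align}
\BE[X]&=\frac{d^2}{w(1-w)}\Big(\frac12-z+o(1+|z|)\Big),\label{eq:mean}\\
\BE[\ee^{-\gamma X}]&=1+\frac{\gamma d^2}{w(1-w)}\Big(z-\frac{1-\gamma}2+o(1+|z|)\Big).\label{eq:mgf}
\end{align}
\end{lemma}

\begin{proof}
The mean is affine in $p$. At $p=p_0$ it is a Kullback--Leibler divergence, asymptotic to $d^2/(2w(1-w))$. Its slope is $-\log\frac{p_1(1-p_0)}{p_0(1-p_1)}$, which is asymptotic to $-d/(w(1-w))$. This gives \eqref{eq:mean}. Since $\BE[X^2]$ is asymptotic to $d^2/(w(1-w))$ and $X^3=O(d^3)$, Taylor's theorem gives \eqref{eq:mgf}.
\end{proof}

We apply this at mixed profiles with $\mu\to\infty$, taking $w=\sum_{j:r^j<0}\lambda_j$, which has finitely many possible values. Define
\[
\nu=\sum_{j:r^j<0}\lambda_jf_\ell(|r^j|),\qquad\nu_i=\sum_{j:r^j<0}\lambda_j\tilde f^i_\ell(|r^j|).
\]
By Lemma~\ref{lem:signal},
\begin{equation}\label{eq:psi}
\psi_h=w-\nu+O(\ee^{-(\alpha+1)\mu}),\qquad\psi^i_h=w-\nu_i+O(\ee^{-(\ta_i+1)\mu}).
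\end{equation}
Under $\BP_h$, the increment $X^i$ has the form in Lemma~\ref{lem:taylor}, with $p_0=\psi^i_h$, $p_1=\psi^i_\ell$ and $p=\psi_h$. If $\ta_i<\alpha+1$, the corresponding value of $z$ is
\begin{equation}\label{eq:z}
z_i=(\nu_i-\nu)/d_i+o(1).
\end{equation}

\begin{lemma}\label{lem:drift}
Suppose that type $i$ is rational or has $\alpha<\ta_i<\alpha+1$.
\begin{enumerate}[label=(\alph*)]
\item If $\gamma\in(0,1)$, then $\BE_h[\ee^{-\gamma X^i}]\le1-cd_i^2$ at all mixed profiles with $\mu$ large enough.
\item If $0<\gamma<\alpha+1-\ta_i$, then $\BE_h[\ee^{-\gamma X^i}]\le1$ at all profiles with $\mu$ large enough.
\end{enumerate}
\end{lemma}

\begin{proof}
For large $\mu$ we have $\nu_i\le\nu$. At mixed profiles this gives $z_i\le o(1)$, and (a) follows from \eqref{eq:mgf}. Two cases remain for (b).

If all coordinates are negative, then $\psi_h=1-\nu\le1-\nu_i=\psi^i_h$. The expectation of $\ee^{-\gamma X^i}$ increases with the probability of the low action. When that probability is $\psi^i_h$, it is at most $1$, as in \eqref{eq:amgm}.

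If all coordinates are positive, then by (F1) and (F3),
\[
\BE_h[\ee^{-\gamma X^i}]\le\psi_h\ee^{\gamma(\mu+C)}+\ee^{-\gamma d_i}\le C\ee^{-(\alpha+1-\gamma)\mu}+1-c\ee^{-\ta_i\mu}.
\]
This is at most $1$ for large $\mu$.
\end{proof}

\subsection{Sufficiency}

Suppose that $\max_i\ta_i<\alpha+1$. Fix $\gamma>0$ and $L>0$ such that Lemma~\ref{lem:drift}(b) holds for all types whenever $\mu\ge L$. Let $L'=L+\gamma^{-1}\log(2K)$. Call a profile \emph{extreme} if no coordinate lies in $(-L,L')$, and let $J$ be the number of coordinates that are at most $-L$.

\emph{Step 1.} At a profile that is not extreme, the high action has probability at least $c$, and raises every coordinate by at least $c$. Each coordinate can thus spend only a bounded number of such steps in $(-L,L')$. So there is $\delta>0$ such that, from any profile, with probability at least $\delta$ a string of high actions leads to an extreme profile. This does not increase $J$.

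\emph{Step 2.} Start from an extreme profile, and let $S$ be the set of positive coordinates. Let $\tau$ be the first time at which a coordinate in $S$ is below $L$, or a coordinate outside $S$ is above $-L$. Each $\ee^{-\gamma r^i}$, stopped at $\tau$, is a supermartingale. Their sum over $i\in S$ starts at no more than $\ee^{-\gamma L}/2$. By the maximal inequality, with probability at least $1/2$ all coordinates in $S$ stay above $L$ up to and including time $\tau$.

If $J\ge1$, then $\tau$ is almost surely finite. Indeed, take $i\notin S$. On $\{\tau=\infty\}$, supermartingale convergence and $r^i\le-L$ imply that $r^i$ has a finite limit. Then $\mu$ is bounded, and by (F1) the steps of $r^i$ are bounded away from zero, which is a contradiction. So with probability at least $1/2$ we reach a profile with smaller $J$.

If $J=0$, then with probability at least $1/2$ all coordinates stay above $L$ forever. By (F3), a low action would make the smallest coordinate nonpositive, so on this event all further actions are high.

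Alternating the two steps at most $K+1$ times shows that $\BP_h(a_m=h\text{ for all large }m\mid I_n)\ge(\delta/2)^{K+1}$ after every history. By L\'evy's zero--one law, this event has probability one.

\subsection{Necessity}

Suppose that $\ta_i\ge\alpha+1$ for some $i$, and consider the event that all actions are eventually high. Almost surely on this event, the sum of $\psi_h$ over time is finite, by the conditional Borel--Cantelli lemma. Hence all coordinates tend to $+\infty$, and $\sum_n\ee^{-(\alpha+1)\mu_n}<\infty$. By (F1) and (F3), the increments of $r^i$ are eventually $O(\ee^{-\ta_i\mu_n})$, and so are summable. This contradicts $r^i\to+\infty$, so the event has probability zero. \qed

\section{Proofs of Propositions~\ref{prop:inefficient} and~\ref{prop:disagree}}

\begin{proof}[Proof of Proposition~\ref{prop:inefficient}]
Asymptotic learning holds by Theorem~\ref{thm:aware}. Write $\ta$ for the common exponent, and note that $\ta>\alpha\ge1$. Put $x=r^1$, $y=-r^2$ and $d=d_1$, and consider the region
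\[
\mathcal R=\{x\ge L,\ \ \alpha y-\ta x\ge L\}.
\]
Here $\mu=x$, $w=\lambda_2$ and $d\asymp\ee^{-\ta x}$. As $L\to\infty$, the quantities $\nu,\nu_1,\nu_2$ are $O(\ee^{-\alpha y})=o(d)$, uniformly in $\mathcal R$. By \eqref{eq:psi} and Lemma~\ref{lem:signal},
\[
\psi_h,\ \psi^1_h,\ \psi^2_h=w+o(d),\qquad d_2=(\rho+o(1))d .
\]

\emph{A change of measure.} Let $\xi=\frac12-\frac1{16\ta}$. Starting from a profile in $\mathcal R$, let $\BQ$ be the law under which the low action has probability $\psi_h+\xi d$ until the profile first leaves $\mathcal R$, and $\psi_h$ afterwards. Let $\Lambda_n$ be the log-likelihood ratio of $\BQ$ against $\BP_h$ for the first $n$ actions from this start.

Under $\BQ$, Lemma~\ref{lem:taylor} applies to the increments of $r^1$, $r^2$ and $-\Lambda$, with $z=\xi+o(1)$, $z=\xi/\rho+o(1)$ and $z=1$, respectively. In units of $d^2/(w(1-w))$, and up to $o(1)$, the drifts of $x$, $y$ and $\Lambda$ in $\mathcal R$ are therefore
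\[
\tfrac12-\xi,\qquad\rho\big(\xi-\tfrac\rho2\big),\qquad\tfrac12\xi^2 .
\]
Hence the processes $Z^1=x$, $Z^2=\alpha y-\ta x$ and $Z^3=2\ta x-\Lambda$ have drifts
\[
\frac1{16\ta},\qquad\frac{\alpha\rho(1-\rho)}2-\frac{\alpha\rho}{16\ta}-\frac1{16},\qquad\frac18-\frac{\xi^2}2 .
\]
All three are positive. For the second, this uses $4\alpha\rho(1-\rho)\ge1$ and $\alpha\rho<\ta$. The increments of these processes are $O(d)$. So, for a small $\gamma>0$ and a large $L$, each $\ee^{-\gamma Z^k}$ is a $\BQ$-supermartingale until the profile leaves $\mathcal R$.

Choose $D$ with $3\ee^{-\gamma D}\le1/2$, and start from a profile with $Z^1,Z^2\ge L+D$. By the maximal inequality, with $\BQ$-probability at least $1/2$ no $Z^k$ falls by $D$ from its initial value, up to and including the exit time. On this event, which we call $\mathcal A$, the profile never leaves $\mathcal R$, and $\Lambda_n\le2\ta x_n+C$ for all $n$.

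Almost surely on $\mathcal A$ we have $\sum_n\ee^{-2\ta x_n}=\infty$. Otherwise the increments of $x_n$ would have summable conditional means and variances. Then $x_n$ would converge, and the terms of the sum would not tend to zero.

In $\mathcal R$ each agent errs with probability $\psi_h\ge c$. So, from our starting profile, the expected number of mistakes under $\BP_h$ is at least
\[
c\sum_n\BP_h(\text{no exit by }n)=c\sum_n\BE_\BQ\big[\ee^{-\Lambda_n};\text{ no exit by }n\big]\ge c\,\BE_\BQ\Big[\sum_n\ee^{-2\ta x_n};\,\mathcal A\Big]=\infty .
\]

\emph{Reaching the starting profile.} It remains to find a finite history that leads to $Z^1,Z^2\ge L+D$, since every finite history has positive probability.

Along a string of high actions both coordinates tend to $+\infty$, and by (F3) the ratio $X^2/X^1$ tends to $\rho<1$. Hence $r^1-r^2\to\infty$. By (F3) again, a long string of high actions followed by one low action gives $r^2\le0$, with $r^1$ as large as we like.

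Now append more low actions. While $r^1\ge0$ the profile is mixed, so by (F4) the two coordinates fall by comparable amounts, and each step is bounded by some constant $C_2$. Stop when $r^1\le L+D+C_2$ for the first time. Then $L+D\le x\le L+D+C_2$, and $y$ is at least $c$ times the total fall in $r^1$, which is as large as we like. So $Z^2\ge L+D$ as well.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:disagree}]
Put $y=-r^1$ and $x=r^2$, and consider the region $\mathcal R=\{x,y\ge L\}$. Since $\ta_2-\ta_1<1/2$, we have $\ta_2<\alpha+1$, and we can choose $0<\eta<\gamma<1$ with
\[
\gamma+2\ta_1>\eta+2\ta_2 .
\]
We show that, for large $L$, the process $V=\ee^{-\gamma y}+\ee^{-\eta x}$ is a $\BP_h$-supermartingale while the profile is in $\mathcal R$.

By Lemma~\ref{lem:drift}(a) and $\mu\le x$, the drift of $\ee^{-\eta x}$ is at most $-c\ee^{-(\eta+2\ta_2)x}$.

For type $1$ we have $\nu=o(\nu_1)$, because $\ta_1<\alpha$. Also $\nu_1\asymp\ee^{-\ta_1y}$ and $c\nu_1\le d_1\le\nu_1+C\ee^{-\ta_1x}$. By \eqref{eq:z}, $z_1=\nu_1/d_1+o(1)$, which is bounded. Applying \eqref{eq:mgf} with $-\gamma$ in place of $\gamma$, the drift of $\ee^{-\gamma y}$ is
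\[
\ee^{-\gamma y}\,\frac{\gamma d_1^2}{w(1-w)}\Big(\frac{1+\gamma}2-\frac{\nu_1}{d_1}+o(1)\Big).
\]
Choose $D$, independently of $L$, such that $\nu_1/d_1\ge(3+\gamma)/4$ whenever $y\le x-D$. At such profiles this drift is negative for large $L$. If instead $y>x-D$, it is at most $C\ee^{-(\gamma+2\ta_1)x}$, and for large $L$ this is outweighed by the negative drift of $\ee^{-\eta x}$. This proves the claim about $V$.

Outside $\mathcal R$ we have $V>\ee^{-\gamma L}$. Choose $L'>L$ such that $V\le\ee^{-\gamma L}/2$ whenever $x,y\ge L'$. From such a profile, the maximal inequality shows that the process stays in $\mathcal R$ forever with probability at least $1/2$. On this event type $1$ always favors $\ell$ and type $2$ always favors $h$. Each agent errs with conditional probability at least $c$, so $W=\infty$ almost surely on this event.

Finally, a profile with $x,y\ge L'$ can be reached. Along a string of low actions both coordinates tend to $-\infty$, and $X^2/X^1\to0$ because $\ta_1<\ta_2$. Hence $r^1-r^2\to-\infty$. By (F3), a long string of low actions followed by one high action gives $r^2\ge0$, with $r^1$ as negative as we like. By (F1), a bounded number of further high actions brings $r^2$ above $L'$. By (F4), these raise $r^1$ by only a bounded amount.
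\end{proof}

\end{document}
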